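\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\ensuremath{\Gamma}}

\begin{document}

\title{There is a Hermitian Geometry\\ for Every Power of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct partial geometries with parameters
$(q-1,(q^2-1)/2,(q-1)/2)$ for every power $q$ of $3$. Mathon found such
geometries in 1998 for the even powers of $3$. For the odd powers
$q\ge 27$ the parameters are, as far as we know, new, so we obtain a new
infinite family of proper partial geometries, beginning with a
pg$(26,364,13)$. The point graph is Taylor's graph on $q^3$ vertices, and
we show that it carries at least $2^{(1-o(1))q^2}$ nonisomorphic
geometries. We also show that constructions of this kind exist only in
characteristic $3$. Finally, by attaching a plane curve to each candidate
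line, we prove for every $\alpha\ge2$ that infinitely many of Godsil's
generalisations of Taylor's graph are not geometric. No computer is used.
\end{abstract}

\section{Introduction}

A \emph{partial geometry} pg$(s,t,\alpha)$, as defined by Bose \cite{B},
consists of points and lines satisfying the following conditions:
\begin{enumerate}
\item each line has $s+1$ points, and each point lies on $t+1$ lines;
\item two distinct points have at most one line in common;
\item a point outside a line is collinear with exactly $\alpha$ of its
points.
\end{enumerate}
It is \emph{proper} if $1<\alpha<\min\{s,t\}$. Its \emph{point graph}, in
which collinear points are adjacent, is strongly regular with valency
$s(t+1)$ and further eigenvalues $s-\alpha$ and $-t-1$. A strongly regular
graph with such parameters is \emph{pseudogeometric}, and the point graph
of a partial geometry is \emph{geometric}.

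Proper partial geometries are rare. Up to duality and a few sporadic
cases, the known parameters come from the maximal arc constructions of
Thas \cite{T74} and the quadric construction of De Clerck, Dye and Thas
\cite{DDT}, all in characteristic $2$, and from one family of Mathon
\cite{M} in characteristic $3$. Surveys are given in \cite{DV,T07}.

A natural way to look for more is to ask whether a highly symmetric
pseudogeometric graph is geometric. Two classical candidates come from
doubly transitive regular two-graphs \cite{Ta}. One is the McLaughlin
graph, which \"Osterg{\aa}rd and Soicher \cite{OS} showed by computer not
to be geometric. The other is Taylor's graph on $q^3$ vertices, defined
from the Hermitian curve for every odd prime power $q$. It is
pseudogeometric with
\begin{equation}\label{par}
(s,t,\alpha)=\left(q-1,\ \frac{q^2-1}{2},\ \frac{q-1}{2}\right).
\end{equation}
We call a partial geometry with these parameters and this point graph a
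\emph{Hermitian geometry}. For $q=3$ the generalised quadrangle GQ$(2,4)$
is one. Spence \cite{S} showed that there is none for $q=5$ or $q=7$.
Mathon \cite{M} constructed Hermitian geometries for $q=3^{2m}$, and
Kuijken \cite{K} later described them geometrically. We know of no earlier
pg$(s,t,\alpha)$ with parameters (\ref{par}) for $q=3^{2m+1}\ge27$.

Our main result, Theorem~\ref{main}, is that Hermitian geometries exist,
in large numbers, for every power of $3$. We assemble them from subnets,
each of which can be chosen in two ways. Subnets, and the replacement of
one subnet by another, already occur in Mathon's work, which is the
closest to ours. The identity on which Lemma~\ref{net} rests is of the kind
that underlies the semifields of Cohen and Ganley \cite{CG}.

Two further results mark the limits of the construction.
Theorem~\ref{conv} shows that in characteristic at least $5$ not even one
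of the subnets can exist. Theorem~\ref{curves} concerns the graphs of
Godsil \cite{G}, in which the squares in Taylor's definition are replaced by
$r$th powers. For $r\ge4$, $\alpha\ge2$ and large enough characteristic, it
shows that these graphs carry no partial geometry at all. We do not obtain
a complete classification. In particular, we have not been able to exclude
arbitrary Hermitian geometries in characteristic at least $5$.

\section{Candidate lines of a Hermitian geometry}

Let $q$ be a power of an odd prime $p$, let $F=\mathbb F_q$, and fix a
nonsquare $c\in F$. Let $E=F(\eta)$ with $\eta^2=c$. For $x,y\in E$ put
\[
\bar x=x^q,\qquad N(x)=x\bar x,\qquad
\omega(x,y)=\frac{\bar xy-x\bar y}{2\eta}.
\]
Then $\omega$ is an alternating $F$-bilinear form with values in $F$. The
set $H=E\times F$ is a group of order $q^3$ under
\[
(x,w)(y,w')=(x+y,\ w+w'+\omega(x,y)).
\]
We write $1$ for its identity and $Z=\{(0,w):w\in F\}$ for its centre. For
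$g=(x,w)$ define
\[
\theta(g)=w+\frac{N(x)}{2\eta}\in E .
\]
Note that $\theta(g)\ne0$ for $g\ne1$, and that
$\theta(g^{-1})=-\overline{\theta(g)}$.

Let $r\ge2$ divide $q+1$, and put $e=(q+1)/r$ and $\alpha=e-1$. Every
element of $F^*$ is an $r$th power in $E$. The set
\[
D=\{g\in H\setminus\{1\}:\theta(g)\mbox{ is an $r$th power in }E\}
\]
is therefore closed under inverses and contains $Z\setminus\{1\}$. Let
$\G(q,r)$ be the graph on $H$ in which $g$ and $g'$ are adjacent when
$g^{-1}g'\in D$. Left multiplications are automorphisms of this graph.
Taylor's graph is $\G(q,2)$. The graphs $\G(q,r)$ with $\alpha\ge1$ are
those of Godsil \cite{G}, and are pseudogeometric with parameters
$(q-1,\alpha(q+1),\alpha)$. Our proofs will not use this last fact.

For fixed $x\ne0$, the $q$ elements $\theta(x,w)$ represent the $q$
nontrivial cosets of $F^*$ in $E^*$. Hence
\begin{equation}\label{count}
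|\{w\in F:(x,w)\in D\}|=\alpha\qquad(x\ne0),
\end{equation}
and $\G(q,r)$ has valency $(q-1)(\alpha(q+1)+1)$.

To see the Hermitian curve, consider the skew-Hermitian form
\[
B(u,u')=u_3\bar u_1'-u_1\bar u_3'-u_2\bar u_2'/\eta
\]
on $E^3$. Its isotropic points are spanned by $u_\infty=(0,0,1)$ and by the
vectors $u_g=(1,x,\theta(g))$ for $g=(x,w)\in H$. Using
$N(x)+N(y)-2x\bar y=N(x-y)+2\eta\,\omega(x,y)$, we find that
\begin{equation}\label{form}
B(u_g,u_{g'})=\theta(g'^{-1}g),\qquad
B(u_\infty,u_g)=1,\qquad B(u_g,u_\infty)=-1 .
\end{equation}

Let $\rho$ be a nontrivial character of $E^*$ with $\rho^r=1$. It is
trivial on $F^*$, so $\rho(-\bar z)=\overline{\rho(z)}$. Thus the matrix
$S=S_\rho$ with zero diagonal and entries $S_{gg'}=\rho(\theta(g'^{-1}g))$
is Hermitian. Write $J$ for the all-one matrix. The next lemma is the
standard two-graph argument of \cite{Ta}.

\begin{lemma}\label{square}
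Put $\kappa=q-q^2$. Every row of $S$ has sum $\kappa$, and
\[
S^2=\kappa S+q^3I-J .
\]
\end{lemma}

\begin{proof}
The elements of $Z\setminus\{1\}$ contribute $q-1$ to
$\sum_{g\ne1}\rho(\theta(g))$. Each $x\ne0$ contributes $-1$, since $\rho$
sums to zero over $E^*/F^*$. So the row sum is $(q-1)-(q^2-1)=\kappa$.

For distinct isotropic points $\langle u\rangle,\langle u'\rangle$ consider
\[
\sum\rho\bigl(B(u,u')B(u',u'')B(u'',u)\bigr),
\]
summed over the other isotropic points $\langle u''\rangle$. Rescaling a
vector multiplies the argument of $\rho$ by a norm, so the sum depends only
on the two points. The unitary group is doubly transitive on isotropic
points, so the sum is a constant. For the pair $(u_\infty,u_g)$ it equals
$\kappa$, by (\ref{form}). For the pair $(u_{g'},u_g)$ it equals
$S_{g'g}((S^2)_{gg'}+1)$. Hence $(S^2)_{gg'}=\kappa S_{gg'}-1$ for
$g\ne g'$. The diagonal entries of $S^2$ are $q^3-1$.
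\end{proof}

A \emph{candidate line} is a clique of size $q$ in $\G(q,r)$.

\begin{lemma}\label{clique}
Let $C$ be a candidate line and let $g\notin C$. The $q+1$ elements $1$ and
$\theta(g'^{-1}g)$, $g'\in C$, are distributed equally among the $r$ cosets
of the $r$th powers in $E^*$. In particular, $g$ has exactly $\alpha$
neighbours in $C$.
\end{lemma}

\begin{proof}
Let $\mathbf 1$ be the all-one vector and $\mathbf 1_C$ the characteristic
vector of $C$. All off-diagonal entries of $S$ on $C\times C$ are $1$, so
Lemma~\ref{square} gives
\[
\|S\mathbf 1_C+\mathbf 1\|^2
=\bigl(\kappa q(q-1)+q^4-q^2\bigr)+2\kappa q+q^3=q^3 .
\]
The $q$ entries of $S\mathbf 1_C+\mathbf 1$ indexed by $C$ are all equal to
$q$, so the other entries vanish. Thus
$1+\sum_{g'\in C}\rho(\theta(g'^{-1}g))=0$ for every nontrivial $\rho$ with
$\rho^r=1$. This gives the equal distribution. The coset of $1$ receives
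$e$ elements, and $e-1$ of them come from $C$.
\end{proof}

Suppose that $\alpha\ge1$ and that a set of candidate lines contains every
edge of $\G(q,r)$ exactly once. By the value of the valency, each vertex is
then on $\alpha(q+1)+1$ of them. By Lemma~\ref{clique}, they are the lines
of a pg$(q-1,\alpha(q+1),\alpha)$. For $r=2$ these are the parameters
(\ref{par}). Our task is therefore to partition the edges into candidate
lines.

\section{The general approach}

In Sections~\ref{planes}--\ref{other} we take $r=2$. An element of $E$ is a
square if and only if its norm is a square in $F$. Hence $(x,w)\in D$ if
and only if
\begin{equation}\label{delta}
N(\theta(x,w))=w^2-\frac{N(x)^2}{4c}
\end{equation}
is a nonzero square in $F$.

\subsection{Splitting the problem into planes}\label{planes}

For each of the $q+1$ one-dimensional $F$-subspaces of $E$, fix a generator
$x_0$ and put
\[
A=A(x_0)=\{(\lambda x_0,w):\lambda,w\in F\}.
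\]
Since $\omega$ vanishes on $Fx_0$, this is a subgroup of $H$, and the
coordinates $[\lambda,w]$ identify it with the additive group of $F^2$. We
call the left cosets of these subgroups \emph{planes}. There are $q(q+1)$
planes.

Call an edge $\{g,g'\}$ \emph{central} if $g^{-1}g'\in Z$. The cosets of
$Z$ are candidate lines, and they partition the central edges. Each element
of $H\setminus Z$ lies in exactly one subgroup $A(x_0)$, so each noncentral
edge lies in exactly one plane. It is therefore enough to partition the
noncentral edges of each plane separately.

By (\ref{delta}), an element $[\lambda,w]$ of $A(x_0)$ lies in $D$ if and
only if
\begin{equation}\label{plane}
w^2-\nu\lambda^4\ \mbox{ is a nonzero square, where }\
\nu=\frac{N(x_0)^2}{4c}.
\end{equation}
Here $\nu$ is a nonsquare.

\subsection{Covering a plane in characteristic three}

Let $p=3$ and fix $A=A(x_0)$. For $a\in F^*$ define
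\[
L_a(\lambda)=a\lambda^3+\frac{\nu}{a}\lambda,\qquad
U_a=\{[\lambda,L_a(\lambda)]:\lambda\in F\}.
\]
The map $L_a$ is additive, so $U_a$ is a subgroup of $A$ of order $q$.

\begin{lemma}\label{net}
Let $\Omega$ be the set of nonzero squares or the set of nonsquares of $F$.
Then the sets $U_a\setminus\{1\}$, $a\in\Omega$, partition
$(D\cap A)\setminus Z$.
\end{lemma}

\begin{proof}
Since $4=1$ in $F$, we have
\[
L_a(\lambda)^2-\nu\lambda^4=\left(a\lambda^3-\frac{\nu}{a}\lambda\right)^2 .
\]
For $\lambda\ne0$ the left side is nonzero, as $\nu$ is a nonsquare. By
(\ref{plane}), $U_a\setminus\{1\}\subseteq(D\cap A)\setminus Z$.

For distinct $a,b\in\Omega$ we have
\begin{equation}\label{diff}
L_a(\lambda)-L_b(\lambda)
=(a-b)\,\lambda\left(\lambda^2-\frac{\nu}{ab}\right).
\end{equation}
Since $ab$ is a square, $\nu/(ab)$ is a nonsquare, and (\ref{diff})
vanishes only at $\lambda=0$. So for each $\lambda\ne0$ the $(q-1)/2$
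values $L_a(\lambda)$, $a\in\Omega$, are distinct. By (\ref{count}), they
are all the values $w$ with $[\lambda,w]\in D$.
\end{proof}

It follows that every left coset of $U_a$ is a candidate line. An edge
$\{g,g'\}$ lies in such a coset exactly when $g^{-1}g'\in U_a$. Hence, for
any plane $gA$ and either choice of $\Omega$, the left cosets of the $U_a$,
$a\in\Omega$, that lie in $gA$ partition its noncentral edges. Together
with the cosets of $Z$ in $gA$, they form a net of order $q$ with $(q+1)/2$
parallel classes.

If $q>3$, the cubic (\ref{diff}) cannot vanish on all of $F$ for any
$a\ne b$. The subgroups $U_a$, $a\in F^*$, are then distinct, and the two
choices of $\Omega$ give different nets.

There is one difference between odd and even powers of $3$. The
automorphism $(x,w)\mapsto(-x,w)$ of $\G(q,2)$ sends $U_a$ to $U_{-a}$. For
even powers it preserves both nets on $A$, whereas for odd powers $q\ge27$
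it interchanges them. So for odd powers none of our geometries has this
symmetry.

\subsection{Planes in other characteristics}\label{other}

\begin{lemma}\label{double}
If $p\ge5$, then $D\cap A$ is not invariant under the map
$[\lambda,w]\mapsto[2\lambda,2w]$.
\end{lemma}

\begin{proof}
Suppose that it is. The map is a permutation of $A$, so $[1,w]\in D$ if and
only if $[2,2w]\in D$. By (\ref{plane}), the product
$(w^2-\nu)(w^2-4\nu)$ is then a nonzero square for every $w\in F$. Since
$4\nu\ne\nu$, this quartic has distinct roots, and
$y^2=(w^2-\nu)(w^2-4\nu)$ defines a curve of genus $1$. Its smooth model
has $2q$ affine points over $F$ and two points at infinity. This
contradicts Hasse's bound $q+1+2\sqrt q$.
\end{proof}

\subsection{Candidate lines and plane curves}

We now allow any $r\ge2$ dividing $q+1$, and work over an algebraic closure
$\bar E$ of $E$. Let $X$ be the Hermitian curve, with equation
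\[
u_3u_1^q-u_1u_3^q-u_2^{q+1}/\eta=0 .
\]
It is smooth, of degree $q+1$ and genus $\gamma=q(q-1)/2$, and its
$E$-rational points are the $q^3+1$ isotropic points. The tangent at an
isotropic point $\langle u\rangle$ is the line $B(\cdot,u)=0$. It meets $X$
only at $\langle u\rangle$, with multiplicity $q+1$.

Let $C=\{g_1,\ldots,g_q\}$ be a candidate line. Put $v_0=u_\infty$ and
$v_i=u_{g_i}$ for $1\le i\le q$. For $0\le i\le q$ let
$P_i=\langle v_i\rangle$ and $\ell_i=B(\cdot,v_i)$, and let $T_i$ be the
line $\ell_i=0$.

\begin{lemma}\label{curve}
There is a plane curve of degree $e$, possibly reducible or nonreduced,
that meets each $T_i$ only at $P_i$.
\end{lemma}

\begin{proof}
The function $\varphi=\prod_{i=1}^q(\ell_i/\ell_0)$ on $X$ has divisor
$(q+1)(P_1+\cdots+P_q-qP_0)$, which is divisible by $r$. Let $\rho$ have
order exactly $r$. The divisibility means that $P\mapsto\rho(\varphi(P))$
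extends to an unramified character, with a value of modulus $1$ at every
point of $X(E)$. If $\varphi$ is not an $r$th power in $\bar E(X)$, this
character is geometrically nontrivial. Weil's bound \cite{W} then says that
its sum over $X(E)$ has modulus at most
\[
(2\gamma-2)\sqrt{|E|}=q^3-q^2-2q .
\]
However, by (\ref{form}) and Lemma~\ref{clique}, the character is constant
on the $q^3-q$ rational points other than $P_0,\ldots,P_q$. So the modulus
is at least $(q^3-q)-(q+1)$, which is larger. Hence $\varphi$ is an $r$th
power.

It follows that $e(P_0+\cdots+P_q)$ is linearly equivalent to $e(q+1)P_0$,
which is $e$ times a line section. The forms of degree $e$ cut a complete
linear system on a smooth plane curve. So some form $G$ of degree $e$ cuts
out $e(P_0+\cdots+P_q)$ on $X$. The line $T_i$ has contact $q+1>e$ with $X$
at $P_i$, so the restriction of $G$ to $T_i$ vanishes to order exactly $e$
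at $P_i$. It therefore has no other zero.
\end{proof}

The next lemma is a form of Pl\"ucker's count of inflections.

\begin{lemma}\label{flex}
Let $K$ be an irreducible plane curve of degree $d$, where $3\le d<p$. Then
there are at most $3d$ points $P$ for which some line meets $K$ only at
$P$.
\end{lemma}

\begin{proof}
Let $\gamma'$ be the genus of the normalisation of $K$. We use the
following facts from \cite[Sect.~1]{SV}. Since $p>d$, the Wronskian of the
system of lines is nonzero. Its divisor has degree $6\gamma'-6+3d$. At a
branch where lines vanish to orders $0<j_1<j_2$, this divisor has
multiplicity at least $j_1+j_2-3$.

Let a line meet $K$ only at $P$, and let $K$ have $n_P$ branches at $P$.
The orders of the line on these branches sum to $d$. A branch on which the
order is $j$ has $j_2\ge j$, so it contributes at least $j-2$. Thus $P$
contributes at least $d-2n_P$. The singularity at $P$ also lowers the genus
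by at least $n_P(n_P-1)/2$. Summing over any finite set of such points
gives
\[
\sum_P\bigl(d-2n_P+3n_P(n_P-1)\bigr)\le3d(d-3)+3d=3d(d-2).
\]
Each term on the left is at least $d-2$, and the bound follows.
\end{proof}

\section{Results}

\begin{theorem}\label{main}
For every $q=3^h$, $h\ge1$, there is a partial geometry
\[
\mathrm{pg}\left(q-1,\ \frac{q^2-1}{2},\ \frac{q-1}{2}\right)
\]
whose point graph is Taylor's graph and which admits $H$ as a group of
automorphisms acting regularly on points. For $h\ge2$, Taylor's graph is
the point graph of at least $2^{q(q+1)}3^{-36h^2}$ pairwise nonisomorphic
partial geometries with these parameters.
\end{theorem}

\begin{proof}
For each of the $q(q+1)$ planes, choose one of the two sets $\Omega$ of
Lemma~\ref{net}. Take as lines the cosets of $Z$ and, in each plane, the
left cosets of the subgroups $U_a$ with $a$ in the chosen set. By
Section~\ref{planes} and Lemma~\ref{net}, these candidate lines partition
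the edges of $\G(q,2)$. By Lemma~\ref{clique}, they form a Hermitian
geometry. If the squares are chosen in every plane, the set of lines is
invariant under left multiplication by $H$.

Let $h\ge2$. Different choices give different sets of lines, so we have
$2^{q(q+1)}$ geometries. An isomorphism between two of them is an
automorphism of $\G(q,2)$. It remains to show that this graph has at most
$3^{36h^2}$ automorphisms.

Say that a vertex \emph{separates} two other vertices if it is adjacent to
exactly one of them. For $r=2$ the off-diagonal entries of $S$ are $1$ on
edges and $-1$ on nonedges. By Lemma~\ref{square}, the number of vertices
separating $g$ and $g'$ is
\[
\frac{q^3-2-(S^2)_{gg'}}{2}\ \ge\ \frac{q^3-q^2+q-1}{2}\ \ge\ \frac49\,q^3 .
\]
Choose $12h$ vertices independently and uniformly at random. The
probability that some pair is separated by none of them is at most
$\frac12q^6(5/9)^{12h}$, which is less than $1$ because $(5/9)^2<1/3$. So
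some list of $12h$ vertices separates all pairs. An automorphism fixing
these vertices is trivial. Hence there are at most $(q^3)^{12h}=3^{36h^2}$
automorphisms.
\end{proof}

For example, there are more than $2^{240}$ nonisomorphic geometries
pg$(26,364,13)$. Passing to the dual geometries also gives, for every power
$q$ of $3$, a strongly regular graph with parameters
\[
\left(\frac{q^2(q^2+1)}2,\ \frac{q(q^2-1)}2,\ q(q-2),\ \frac{q(q-1)}2\right).
\]

A set of points of a partial geometry is a \emph{subspace} if it contains
every line that meets it in two or more points. In the geometries of
Theorem~\ref{main}, every plane is a subspace. In the $H$-invariant ones,
every line through $1$ is a subgroup. Each of these properties forces
characteristic $3$.

\begin{theorem}\label{conv}
Let $q$ be an odd prime power. The following are equivalent.
\begin{enumerate}
\item $q$ is a power of\/ $3$.
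\item There is a Hermitian geometry on $\G(q,2)$ in which some plane is a
subspace.
\item There is a Hermitian geometry on $\G(q,2)$ in which every line
through $1$ is a subgroup of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that the first statement implies the others. Conversely, by
Lemma~\ref{double} it is enough to show that each of the others makes some
set $D\cap A$ invariant under doubling. Under the third statement this is
clear, since doubling is squaring in $H$ and $D\cup\{1\}$ is a union of
subgroups of odd order.

Assume the second statement. After a left multiplication, we may suppose
that the plane is a subgroup $A$. By (\ref{count}), each point of $A$ has
$(q^2-1)/2$ neighbours in $A$, and so lies on $(q+1)/2$ lines contained in
$A$. These lines form a pg$(q-1,(q-1)/2,(q-1)/2)$, so the graph induced on
$A$ has integer eigenvalues. It is a Cayley graph of the abelian group $A$,
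and its eigenvalues are the sums $\sum_{g\in D\cap A}\psi(g)$ over the
characters $\psi$ of $A$. Being integers, these sums are fixed by the
Galois automorphism that squares the $p$th roots of unity. Hence $D\cap A$
and its double have the same Fourier transform, and they are equal.
\end{proof}

The last theorem makes no assumption on the shape or symmetry of the
geometry.

\begin{theorem}\label{curves}
Let $q$ be a power of an odd prime $p$, and write $q+1=r(\alpha+1)$ with
integers $r$ and $\alpha$. If $\alpha\ge2$, $r\ge4$ and $p>\alpha+1$, then
some edge of $\G(q,r)$ lies in no clique of size $q$. In particular,
$\G(q,r)$ is not the point graph of a\/
{\rm pg}$(q-1,\alpha(q+1),\alpha)$.
\end{theorem}

\begin{proof}
Let $C=\{g_1,\ldots,g_q\}$ be a candidate line. Let $K$ be an irreducible
component of the curve of Lemma~\ref{curve}, and let $d\le e<p$ be its
degree. Then $K$ meets each $T_i$, and does so only at $P_i$. If $d\ge3$,
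Lemma~\ref{flex} gives $re=q+1\le3d\le3e$, contrary to $r\ge4$.

If $d=1$, the points $P_1,\ldots,P_q$ lie on a line through $P_0$, and so
$C$ is a coset of $Z$.

If $d=2$, then $K$ is a smooth conic with tangent $T_i$ at $P_i$. Hence each
$\ell_i$ is a scalar multiple of $\beta(\cdot,v_i)$, where $\beta$ is the
symmetric bilinear form of $K$. For $1\le i<j\le q$ it follows that
\[
B(v_0,v_i)B(v_i,v_j)B(v_j,v_0)=B(v_i,v_0)B(v_j,v_i)B(v_0,v_j).
\]
By (\ref{form}), this says that $\theta(g_j^{-1}g_i)$ is the negative of
its conjugate. So $g_j^{-1}g_i$ has the form $(x,0)$.

Thus an edge $\{1,(x,w)\}$ can lie in a candidate line only if $x=0$ or
$w=0$. Since $\alpha\ge2$, (\ref{count}) shows that $D$ has an element with
$x\ne0$ and $w\ne0$.
\end{proof}

For any fixed $\alpha\ge2$, Theorem~\ref{curves} applies to every prime
$q\ge4\alpha+3$ with $q\equiv-1\pmod{\alpha+1}$, and there are infinitely
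many such primes.

The main question left open is whether Taylor's graph is geometric only
when $q$ is a power of $3$. For $r=2$, Lemma~\ref{curve} turns a candidate
line into a curve of degree $e$ with $2e$ lines that each meet it in a
single point. This is allowed by the bound $3e$ of Lemma~\ref{flex}, so a
finer study of such curves would be needed.

\section*{Appendix}

Here we give coordinates for one of the new geometries. Let $q=3^h$ with
$h$ odd, so that we may take $c=-1$. The points are the triples
$(x_1,x_2,w)\in\mathbb F_q^3$. Let
\[
{\cal D}=\{(0,1)\}\cup\{(1,m):m\in\mathbb F_q\}.
\]
The lines through $(x_1,x_2,w)$ are
$\{(x_1,x_2,w+\lambda):\lambda\in\mathbb F_q\}$ and the sets
\[
\left\{\left(x_1+\lambda d_1,\ x_2+\lambda d_2,\
w+(x_1d_2-x_2d_1)\lambda+a\lambda^3-\frac{(d_1^2+d_2^2)^2}{a}\lambda\right)
:\lambda\in\mathbb F_q\right\},
\]
where $(d_1,d_2)\in{\cal D}$ and $a$ is a nonzero square. For $q=3$ the last
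two terms cancel, and we recover GQ$(2,4)$. For $q=27$ there are
$1+28\cdot13=365$ lines through each point, and we obtain a pg$(26,364,13)$
with $19683$ points and $266085$ lines.

\end{document}
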